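\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\pf{\noindent{\bf Proof.\quad}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{Sharp logarithmic thresholds for the bubbling of approximate harmonic maps under anchoring of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study approximate harmonic maps in dimension two under anchoring conditions of any strength $w_n\in[0,\infty]$. For a bubble tree of height $k$, the energy identity holds if the tension fields are uniformly integrable in $L\log^pL$ with $p=3^{k-1}$, and the oscillation convergence holds if $p=2\cdot3^{k-1}$. Both exponents are optimal for every $k\ge1$. In particular, there is a closed six-dimensional target for which no bound in any single space $L\log^pL$ implies the energy identity.
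\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain and $N\subset\R^L$ a smooth closed submanifold. In the one-constant theory of nematic liquid crystals, a wall that favors the orientation $g:\partial\Omega\to N$ with strength $w$ is modeled by the energy
$$\frac12\int_\Omega|\nabla u|^2+\frac w2\int_{\partial\Omega}|u-g|^2 .$$
The cases $w=0$, $0<w<\infty$ and $w=\infty$ are called free, weak and strong anchoring. In the last case one requires $u=g$ on $\partial\Omega$, and boundary terms containing the factor $w$ are read as zero. We are concerned with sequences of solutions of
\begin{equation}\label{eq}
\begin{cases}
\Delta u+A(u)(\nabla u,\nabla u)=\tau&\text{in }\Omega,\\
\frac{\partial u}{\partial\nu}+w\,\mathbb P(u)(u-g)=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $A$ is the second fundamental form of $N$ and $\mathbb P(y)$ is the orthogonal projection onto $T_yN$. The question is how much control of the tension fields $\tau$ is needed for such a sequence to be described, in energy and in $L^\infty$, by its weak limit and finitely many harmonic spheres.

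In the interior, an $L^2$ bound suffices by Ding--Tian \cite{DT}, Qing--Tian \cite{QT} and Lin--Wang \cite{LinW}, while an $L^1$ bound does not, by Parker \cite{P}. Li--Zhu \cite{LZ2} treated $L^q$ with $q\ge\frac65$, and Wang--Wei--Zhang \cite{WWZ} treated all $q>1$. C.~Wang \cite{W} obtained the energy identity under a bound in a Morrey space $M^{1,a}$, $a<2$, and the oscillation convergence when the tension fields are also uniformly integrable in $L\log L$. Under a bound in $L\log L$ alone, the bubble tree can be constructed \cite{Z}, but necks may occur \cite{LZ1}. The energy identity is then known for round spheres \cite{LZ1}, or under an extra hypothesis on the Hopf differentials \cite{LS}. See \cite{LQ} for recent work on necks with $L^q$ tension fields.

At the boundary, Jost--Liu--Zhu \cite{JLZ} treated free boundary conditions with $L^2$ tension fields. For \eqref{eq}, Huang--Wang \cite[Theorem 1.2]{HW} proved the energy identity and the oscillation convergence for maps $u_n\in H^2$, assuming that $w_n$ is bounded, $g_n$ is bounded in $H^{1/2}$, and $\tau_n$ is bounded in $L^2$. They asked whether $L^2$ can be replaced by $L\log L\cap M^{1,a}$, the class in which they studied strong anchoring.

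In this paper we find the exact logarithmic thresholds for both conclusions, and we allow all anchoring strengths. It is convenient to let $\tau$ be a measure.

\begin{definition}
Let $\tau$ be a finite $\R^L$-valued measure on $\overline\Omega$, $g\in L^\infty(\partial\Omega,\R^L)$ and $0\le w<\infty$. We call $u\in H^1(\Omega,N)$ an approximate harmonic map with data $(\tau,w,g)$ if
\begin{equation}\label{weak}
\int_\Omega\langle\nabla u,\nabla\phi\rangle+w\int_{\partial\Omega}\langle\mathbb P(u)(u-g),\phi\rangle
=\int_\Omega\langle A(u)(\nabla u,\nabla u),\phi\rangle-\int_{\overline\Omega}\langle\phi,d\tau\rangle
\end{equation}
for all $\phi\in C^\infty(\overline\Omega,\R^L)$. For $w=\infty$ we require $u=g$ on $\partial\Omega$, and \eqref{weak} for $\phi\in C_c^\infty(\Omega,\R^L)$.
\end{definition}

Our hypothesis on a sequence of tension fields is the Kato type condition
\begin{equation}\tag{$K_p$}
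\lim_{r\to0}\ \sup_n\sup_{x\in\R^2}\int_{B_r(x)}\log^p\frac1{|x-y|}\,d|\tau_n|(y)=0 .
\end{equation}
It holds if the functions $|\tau_n|\log^p(2+|\tau_n|)$ are uniformly integrable, as one sees by splitting the integral according to whether $|\tau_n(y)|\le|x-y|^{-1}$. Hence it holds if $\tau_n$ is bounded in $L\log^qL$ for some $q>p$. It holds for every $p$ under a Morrey bound $|\tau_n|(B_r(x))\le Cr^{2-a}$ ($x\in\overline\Omega$, $r>0$) with $a<2$.

The exponent that is needed depends on the shape of the bubble tree.

\begin{definition}\label{def:height}
A bubble of $\{u_n\}$ consists of a convergent sequence of points $x_n\in\Omega$, scales $r_n=o(\dist(x_n,\partial\Omega))$, and a nonconstant harmonic map $\omega:\mathbb S^2=\R^2\cup\{\infty\}\to N$, such that $u_n(x_n+r_n\cdot)\rightharpoonup\omega$ in $H^1_{\rm loc}(\R^2)$. Bubbles $(x_n^i,r_n^i,\omega_i)$, $1\le i\le m$, form a complete system if they are pairwise separated, that is,
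$$\frac{r_n^i}{r_n^j}+\frac{r_n^j}{r_n^i}+\frac{|x_n^i-x_n^j|}{r_n^i+r_n^j}\to\infty\qquad(i\ne j),$$
and no subsequence has a bubble separated from all of them. Put
$$d_n^{i0}=\dist(x_n^i,\partial\Omega),\qquad d_n^{ij}=r_n^i+r_n^j+|x_n^i-x_n^j|\quad(1\le i,j\le m),$$
and pass to a subsequence along which these numbers and their ratios converge in $[0,\infty]$. Let $k_i$ be the number of different orders of magnitude among those of $d_n^{i0},\dots,d_n^{im}$ that tend to $0$. The height of the system is $k=\max_ik_i$, and $k=0$ if $m=0$.
\end{definition}

Thus $k$ counts the scales along the longest branch of the tree, ghost bubbles included, and $k\le m+1$. We write $D(\omega)=\int_{\R^2}|\nabla\omega|^2$. Our main result is the following.

\begin{theorem}\label{main}
Let $u_n$ be approximate harmonic maps with data $(\tau_n,w_n,g_n)$, where $g_n:\partial\Omega\to N$ is measurable and $w_n\to w$ in $[0,\infty]$. Assume that $(K_p)$ holds for some $p\ge1$, and that
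\begin{equation}\label{bound}
\int_\Omega|\nabla u_n|^2+w_n\int_{\partial\Omega}|u_n-g_n|^2\le\Lambda .
\end{equation}
If $w=\infty$, assume also that $\{g_n\}$ is relatively compact in $C^0\cap H^{1/2}(\partial\Omega)$. Then the following statements hold along a subsequence.
\begin{itemize}
\item[(i)] $u_n\rightharpoonup u$ in $H^1(\Omega)$, $\tau_n\rightharpoonup\tau$ as measures, $g_n\rightharpoonup g$ weakly$^*$ in $L^\infty$, and $u$ is an approximate harmonic map with data $(\tau,w,g)$, continuous on $\overline\Omega$.
\item[(ii)] There is a complete system of $m\le C(N)\Lambda$ bubbles. Let $k$ be its height.
\item[(iii)] {\rm(energy identity)} If $p\ge3^{k-1}$, then
\begin{equation}\label{EI}
\lim_{n\to\infty}\int_\Omega|\nabla u_n|^2=\int_\Omega|\nabla u|^2+\sum_{i=1}^mD(\omega_i).
\end{equation}
\item[(iv)] {\rm(oscillation convergence)} If $p\ge2\cdot3^{k-1}$, then
\begin{equation}\label{OC}
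W_n:=u_n-u-\sum_{i=1}^m\Big(\omega_i\Big(\frac{\cdot-x_n^i}{r_n^i}\Big)-\omega_i(\infty)\Big)\to0\quad\text{in }L^\infty(\Omega).
\end{equation}
\item[(v)] If $w=\infty$, then $w_n\int_{\partial\Omega}|u_n-g_n|^2\to0$.
\end{itemize}
\end{theorem}

Neither exponent can be lowered, and at the critical exponents uniform integrability cannot be replaced by boundedness.

\begin{theorem}\label{sharp}
There is a smooth metric on $N=\mathbb S^4\times\mathbb S^1\times\mathbb S^1$ with the following property. For each $k\ge1$ there are two sequences of smooth maps $u_n:\overline\Omega\to N$, constant near $\partial\Omega$, with bounded energy and with a complete system of bubbles of height $k$, such that
\begin{itemize}
\item[(a)] for the first, $\tau_n$ is bounded in $L\log^pL$ with $p=3^{k-1}$, and \eqref{EI} fails;
\item[(b)] for the second, $\tau_n$ is bounded in $L\log^pL$ with $p=2\cdot3^{k-1}$, and \eqref{OC} fails.
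\end{itemize}
The failure persists along every subsequence.
\end{theorem}

These maps satisfy the anchoring condition of every strength, with convergent constant data $g_n=u_n|_{\partial\Omega}$. We also obtain a complete description of the Orlicz bounds that guarantee bubble tree convergence.

\begin{corollary}\label{orlicz}
Let $\Theta:[0,\infty)\to[1,\infty)$ be nondecreasing, and replace $(K_p)$ in the hypotheses of Theorem \ref{main} by $\sup_n\int_\Omega|\tau_n|\Theta(|\tau_n|)<\infty$. If
\begin{equation}\label{superlog}
\lim_{t\to\infty}\frac{\Theta(t)}{\log^pt}=\infty\quad\text{for every }p<\infty,
\end{equation}
then \eqref{EI} and \eqref{OC} hold along a subsequence. If \eqref{superlog} is false, then both fail for some target and some such sequence.
\end{corollary}

We add some comments.

\smallskip\noindent
(1) Theorem \ref{main} answers the question of \cite{HW} affirmatively. The Morrey bound alone suffices, and for bounded $w_n$ no regularity of $g_n$ is needed. The theorem also covers the passage $w_n\to\infty$ from weak to strong anchoring.

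\smallskip\noindent
(2) The interior statement, Theorem \ref{interior}, is local, and the examples can be placed on any surface. So the same thresholds hold on closed surfaces, where they improve the energy identity and oscillation convergence of \cite{WWZ,W}. The metric in Theorem \ref{sharp} is not real analytic, and we make no claim of optimality for analytic targets.

\smallskip\noindent
(3) For $w=\infty$, compactness in $H^{1/2}$ cannot be omitted. The harmonic maps $\exp(in^{-1/2}\re z^n)$ from $B_1$ to $\mathbb S^1$ converge uniformly to a constant and have Dirichlet integral $\pi$. Their traces have squared Gagliardo seminorm at most $C|E|$ on each $E\subset\partial B_1$. So the equi-integrability assumed in \cite[Theorem 1.3]{HW}, if read in this sense, is not a substitute.

\smallskip
The proof of Theorem \ref{main} builds on the method of Wang--Wei--Zhang \cite{WWZ}, who approximate the Hopf differential in $L^1$ by a holomorphic function, with error $C\|\tau\|_{L^q}^{3^{1-l}}$ and $l$ determined by the energy. The Laurent expansion on a neck in H\'elein's frame, and the alternative that produces a cube root at each step, are theirs. We estimate instead only the moments of the Hopf differential against functions that are holomorphic near the concentration points. These are controlled by a power of the conformally invariant total mass of $\tau$, with no logarithmic loss (Lemma \ref{key}). Since measures are allowed, an even reflection turns a bounded anchoring term into part of the tension field, and no separate boundary neck analysis is required. For $w_n\to\infty$ we combine this with a Liouville theorem at scale $1/w_n$ and a truncation argument.

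For Theorem \ref{sharp} we join $2k-1$ spheres by tilted catenoidal necks, each of which realizes one cube root. A tension field of mass $\epsilon^{2\cdot3^{k-1}}$ on the two smallest spheres then sustains a geodesic neck of speed $\epsilon$ attached to the largest one. Catenoidal neck profiles appear in Yin's analysis \cite{Y}. Long geodesic necks are also the source of the counterexamples in \cite{P,LiW}, and non-analytic targets were used to produce pathological bubbling by Topping \cite{T}.

Section 2 contains the small energy estimates and the Liouville theorem. Section 3 treats a single neck, and Section 4 the interior bubble tree. Theorem \ref{main} is proved in Section 5. Section 6 provides two lemmas on target metrics, which are used in Section 7 to prove Theorem \ref{sharp} and Corollary \ref{orlicz}.

\section{Some lemmas for maps whose tension fields are measures}

We identify $\R^2$ with $\C$ and write $\partial=\partial_z$, $\db=\partial_{\bar z}$. The Hopf differential of $u$ is $\Phi(u)=\partial u\cdot\partial u$, with the complex bilinear product. We say that $u$ has tension field $\tau$ in an open set $U$ if the first equation of \eqref{eq} holds there in the sense of distributions. For a finite positive measure $\mu$, put
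$$I\mu(z)=\int\frac{d\mu(y)}{|z-y|},\qquad\kappa_s(\mu)=\sup_{x\in\C}\int\log\Big(1+\frac s{|x-y|}\Big)d\mu(y).$$
Note that $\kappa_s\le\kappa_{as}\le a\kappa_s$ for $a\ge1$. The elementary bound
$\int_{B_s(x)}|z-x|^{-1}|z-y|^{-1}dz\le C\log(1+s/|x-y|)$ and Fubini's theorem give
\begin{equation}\label{pot1}
\int_{B_s(x)}\frac{I\mu(z)}{|z-x|}\,dz\le C\kappa_s(\mu).
\end{equation}
If $\mu$ is carried by a disc $B$ of radius at most $4s$, we have
\begin{equation}\label{pot2}
\mu(B)\le C\kappa_s(\mu),\qquad\int_B(I\mu)^2\le C\kappa_s(\mu)\mu(B),
\end{equation}
the second by integrating \eqref{pot1} against $\mu$. In Sections 2 and 3, constants depend only on $N$.

The first lemma is a form of H\'elein's holomorphic frame \cite{H}; compare \cite[Section 3]{WWZ}.

\begin{lemma}\label{frame}
There is $\epsilon_0>0$ with the following property. Let $B$ be a disc and $u\in H^1(B,N)$ with $\|\nabla u\|_{L^2(B)}\le\epsilon_0$. Then there is $S\in H^1(B,GL(L,\C))$ such that $SS^t$ is holomorphic and
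$$|S|+|S^{-1}|\le C,\qquad\|\nabla S\|_{L^2}\le C\|\nabla u\|_{L^2}.$$
If $u$ has tension field $\tau$ in an open set $U\subset B$, and $\mu$ is the restriction of $|\tau|$ to $U$, then
\begin{equation}\label{split}
S\partial u=f+h\ \text{ in }U,\qquad f\text{ holomorphic},\qquad|h|\le CI\mu .
\end{equation}
\end{lemma}

\pf We may take $B=B_1$. Put $P=\mathbb P(u)$ and $\Gamma=dP\,P-P\,dP$, an antisymmetric matrix of one-forms. Since $P\,du=du$, $P\,dP\,P=0$ and $A$ is symmetric, the equation reads
$$\db\partial u=\Gamma_{\bar z}\,\partial u+\tfrac14\tau\quad\text{in }U.$$
As $\|\Gamma\|_{L^2}$ is small, the Coulomb gauge theorem \cite[Lemma A.3]{R} gives $Q\in H^1(B,SO(L))$ and $\xi\in H_0^1(B,so(L))$ with
$$\Gamma':=Q\Gamma Q^t+dQ\,Q^t=*d\xi,\qquad\|\nabla Q\|_{L^2}\le C\|\Gamma\|_{L^2}.$$
With $E=QP$ and $F=Q(\mathbb I-P)$ one has $\Gamma'=dE\,E^t+dF\,F^t$. So the entries of $\Delta\xi$ are sums of Jacobians of entries of $E$ and $F$. The Lorentz space form of Wente's inequality \cite[Section 3.4]{H} yields $\|\Gamma'\|_{L^{2,1}}\le C\|\nabla u\|_{L^2}^2$. Since $1/z\in L^{2,\infty}$, the equation
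$$Y=\mathbb I-\frac1{\pi z}*(Y\Gamma'_{\bar z}1_B)$$
can be solved in $L^\infty$ by contraction, with $|Y-\mathbb I|\le\frac12$. Moreover $\|\nabla Y\|_{L^2}\le C\|\Gamma'\|_{L^2}$. The matrix $S=YQ$ satisfies the stated bounds and $\db S=-S\Gamma_{\bar z}$. Antisymmetry gives $\db(SS^t)=0$.

Let $S_j$ be mollifications of $S$. Then $\db(S_j\partial u)=(\db S_j+S_j\Gamma_{\bar z})\partial u+\frac14S_j\tau$, and the first term on the right tends to $0$ in $L^1_{\rm loc}(U)$. Hence $\sigma=\db(S\partial u)$ is a measure on $U$ with $|\sigma|\le C\mu$. Take $h=\frac1{\pi z}*\sigma$. \qed

\begin{lemma}\label{small}
Let $u$ have tension field $\tau$ in $B=B_{2s}(x)$, let $\mu$ be the restriction of $|\tau|$ to $B$, and assume $e:=\|\nabla u\|_{L^2(B)}\le\epsilon_0$. Then
\begin{align}
|\nabla u|&\le C(e/s+I\mu)&&\text{a.e. in }B_s(x),\label{grad}\\
\osc_{B_t(y)}u&\le C(et/s+\kappa_t(\mu))&&\text{if }B_t(y)\subset B_s(x),\label{osc}\\
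\Big|\int\Phi(u)\db\phi\Big|&\le C(e+\kappa_s(\mu))\mu(B)\|\nabla\phi\|_{L^\infty}&&\text{if }\phi\in C_c^1(B_s(x)).\label{hopf0}
\end{align}
\end{lemma}

\pf Scale to $s=1$ and use \eqref{split} with $U=B$. Since $\|h\|_{L^1(B)}\le C\mu(B)$, we have $|f|\le C(e+\mu(B))$ on $B_1(x)$. Also $\mu(B)\le3I\mu$ there, and \eqref{grad} follows. For a.e. $x'\in B_t(y)$, the distance from $u(x')$ to the mean of $u$ on $B_t(y)$ is at most $C\int_{B_t(y)}|\nabla u||z-x'|^{-1}dz$. So \eqref{osc} follows from \eqref{grad} and \eqref{pot1}.

The matrix $G=(SS^t)^{-1}$ is bounded and holomorphic, and $\Phi(u)=(f+h)^tG(f+h)$. Thus $\Phi(u)$ differs from the holomorphic function $f^tGf$ by at most $C(|f||h|+|h|^2)$. Integrating over $B_1(x)$ and using \eqref{pot2}, we obtain \eqref{hopf0}. \qed

We shall use the following classical facts. A weakly harmonic map from a surface is smooth \cite{H}. A finite energy harmonic map $\omega:\R^2\to N$ extends smoothly to $\mathbb S^2$, is weakly conformal, and satisfies $D(\omega)\ge c(N)>0$ unless it is constant \cite{SU}. A weakly harmonic map in $H^1(B_1,N)$ with constant trace is smooth up to the boundary \cite{Q}, and is therefore constant \cite{Le}.

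\begin{lemma}\label{liouville}
Let $v:\R^2_+\to N$ be a finite energy weak solution of \eqref{eq} with $\tau=0$, $g\equiv y_0\in N$ and $w\in[0,\infty]$. Assume $w\int_{\partial\R^2_+}|v-y_0|^2<\infty$. Then $v$ is constant, and $v\equiv y_0$ if $w>0$.
\end{lemma}

\pf The half plane is conformal to a disc, so it suffices to show that the trace is constant, and equal to $y_0$ if $w>0$. For $w=\infty$ this is assumed. For $w=0$ the even extension of $v$ is a harmonic sphere, so $|\partial_1v|=|\partial_2v|=0$ on the axis.

Let $0<w<\infty$. The tension field of the even extension is bounded by a multiple of length measure on the axis. By \eqref{grad}, $|\nabla v|\le C(1+|\log x_2|)$ locally, so $\nabla v\in L^q_{\rm loc}$ for all $q<\infty$. The $W^{2,q}$ and Schauder estimates for the Neumann problem show that $v$ is smooth up to the axis. Let $X=\varphi(x/R)x$, where $\varphi\in C_c^\infty(\R^2)$ equals $1$ near $0$. Multiplying the equation by $X\cdot\nabla v$ gives
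$$\frac w2\int_{\partial\R^2_+}|v-y_0|^2\partial_1X^1=\int_{\R^2_+}\Big(\langle\partial_iv,\partial_jv\rangle\partial_iX^j-\frac12|\nabla v|^2\operatorname{div}X\Big).$$
As $R\to\infty$, $\nabla X\to\mathbb I$ boundedly, and we get $\int_{\partial\R^2_+}|v-y_0|^2=0$. \qed

\section{Energy and oscillation in a neck region}

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_s(z)=\chi(|z|/s)$ and $\cA_s=B_{2s}\setminus B_s$. The defect in the Pohozaev identity is measured by
$$\cP(s)=\int\Phi(u)\,\db(z\chi_s).$$
With $\gamma_s=-\frac{|z|}s\chi'(|z|/s)\ge0$, a computation in polar coordinates gives
\begin{equation}\label{poh}
-8\re\cP(s)=\int_{\cA_s}\gamma_s\big(|\nabla u|^2-2|z|^{-2}|u_\theta|^2\big).
\end{equation}
The next lemma adapts the Laurent series argument of \cite[Lemma 4.3]{WWZ}.

\begin{lemma}\label{neck}
There is $\epsilon_1>0$ with the following property. Let $0<r\le\delta/4$, let $u$ have tension field $\tau$ in $U=B_{4\delta}\setminus\overline{B_{r/4}}$, and let $\mu$ be the restriction of $|\tau|$ to $U$. Assume
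$$\sup_{r/4\le s\le2\delta}\int_{\cA_s}|\nabla u|^2+\kappa_\delta(\mu)^2+\int_r^{\delta/2}|\cP(s)|\frac{ds}s\le\eta^2\le\epsilon_1^2,$$
and put
$$\beta(s)=|\cP(s)|+\eta^2\Big(\frac{s^2}{\delta^2}+\frac{r^2}{s^2}\Big)+\int_{\cA_s}(I\mu)^2 .$$
Then $\int_U|\nabla u|^2\le C\eta^2$, and for every $s\in[r,\delta/2]$,
\begin{equation}\label{neckest}
\int_{\cA_s}|\nabla u|^2\le C\beta(s),\qquad\osc_{B_\delta\setminus B_r}u\le C\Big(\eta+\beta(s)^{1/2}\log\frac\delta r\Big).
\end{equation}
\end{lemma}

\pf Scale to $\delta=1$. We first assume in addition that $\|\nabla u\|_{L^2(U)}\le\epsilon_*$, where $\epsilon_*=\epsilon_*(N)$ is small.

Choose $t\in(r/4,r/2)$ with $\int_0^{2\pi}|u_\theta(te^{i\theta})|^2d\theta\le C\epsilon_*^2$. In $B_t$, replace $u$ by the nearest point projection to $N$ of the harmonic extension of $u|_{\partial B_t}$. The resulting map on $B_4$ has Dirichlet integral at most $C\epsilon_*^2$. Lemma \ref{frame} gives $S\partial u=f+h$ on $B_4\setminus\overline{B_{r/2}}$. By \eqref{pot2}, $\|I\mu\|_{L^2(B_4)}\le C\eta$, so the $L^2$ norms of $f$ on $\cA_2$ and $\cA_{r/2}$ are at most $C\eta$.

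Write $f=f_++a/z+f_-$, where $f_+$ contains the powers $z^j$ with $j\ge0$ and $f_-$ those with $j\le-2$. The three parts are orthogonal on each annulus. The mean value inequality and the maximum principle, applied to $f_+$ and to $z^2f_-$, give $|f_+|\le C\eta$ on $B_1$ and $|f_-|\le C\eta r|z|^{-2}$ outside $B_r$. Hence
\begin{equation}\label{expansion}
\Big|\partial u-\frac{S^{-1}a}z\Big|\le C\Big(\eta+\frac{\eta r}{|z|^2}+I\mu\Big)\quad\text{on }B_1\setminus B_r .
\end{equation}

Fix $s\in[r,\frac12]$, and let $b\in\C^L$ be the mean of $S^{-1}a$ on $\cA_s$. By \eqref{expansion} and Poincar\'e's inequality,
$$\|\partial u-b/z\|_{L^2(\cA_s)}^2\le C(\beta(s)+\epsilon_*^2|a|^2).$$
The function $u_\theta=-2\im(z\partial u)$ has mean zero on circles. So $|\im b|^2$, and then also $\int_{\cA_s}|z|^{-2}|u_\theta|^2$, obey the same bound. By \eqref{expansion} and \eqref{poh},
$$|a|^2\le C\int_{\cA_s}\gamma_s|\nabla u|^2+C\beta(s)\le C\beta(s)+C\epsilon_*^2|a|^2 .$$
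For small $\epsilon_*$ we conclude that
\begin{equation}\label{residue}
|a|^2\le C\beta(s)\quad\text{for every }s\in[r,\tfrac12].
\end{equation}
With \eqref{expansion}, this proves the first inequality in \eqref{neckest}. Since $\int_r^{1/2}\beta(s)\,ds/s\le C\eta^2$, integrating it and adding the annuli at the two ends gives $\int_U|\nabla u|^2\le C\eta^2$.

By \eqref{osc}, the oscillation of $u$ on each circle $\partial B_t$, $r\le t\le1$, is at most $C\eta$. By \eqref{expansion} and \eqref{pot1}, the total variation of the means of $u$ on these circles is at most
$$\int_{B_1\setminus B_r}\frac{|\nabla u|}{|z|}\le C\Big(\eta+|a|\log\frac1r\Big).$$
So \eqref{residue} gives the second inequality in \eqref{neckest}.

It remains to remove the additional assumption. The function $e(t)=\int_{B_4\setminus B_{t/4}}|\nabla u|^2$ is continuous on $[r,\frac14]$, and $e(\frac14)\le C\eta^2$. What we have proved, with $t$ in place of $r$, shows that $e(t)\le\epsilon_*^2$ implies $e(t)\le C\eta^2$. If $C\epsilon_1^2<\epsilon_*^2$, it follows that $e(r)\le\epsilon_*^2$. \qed

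\section{Interior bubbling}

Let $U$ be a disc and $p\ge1$. We call a sequence $u_n\in H^1(U,N)$ {\it $p$-admissible} if it has bounded energy and its tension fields satisfy $(K_p)$. Write $\mu_n=|\tau_n|$. The masses $\mu_n(U)$ are then bounded, and
\begin{equation}\label{kato}
\sup_n\kappa_s(\mu_n)=o(1),\qquad\sup_{n,x}\mu_n(B_s(x))=o(|\log s|^{-p})\qquad(s\to0).
\end{equation}
For the first statement, split the integral at $|x-y|=\sqrt s$. Under conformal changes of variable a tension field is pushed forward as a measure. In particular, blow-ups $u_n(x_n+r_n\cdot)$ with $r_n\le1$ are again $p$-admissible on every disc on which they are defined.

In this section the centers of bubbles are required to converge in $U$, so $d_n^{i0}$ plays no role. A complete system is inherited by restrictions and by blow-ups: one keeps those members whose new scales tend to $0$ and whose new centers converge in the new domain. We pass to subsequences without comment.

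\begin{lemma}\label{compact}
A $p$-admissible sequence has a subsequence with the following properties.
\begin{itemize}
\item[(a)] $u_n\rightharpoonup u$, $\tau_n\rightharpoonup\tau$, and $u$ has tension field $\tau$. The maps $u_n$ and $u$ are continuous.
\item[(b)] There is a complete system of bubbles.
\item[(c)] $u_n\to u$ in $H^1_{\rm loc}\cap C^0_{\rm loc}(U\setminus\Sigma)$, where $\Sigma$ is the set of the points $x^i=\lim_nx_n^i$.
\end{itemize}
\end{lemma}

\pf Let $\Sigma'$ be the finite set of atoms of mass at least $\epsilon_0^2$ of the weak limit of $|\nabla u_n|^2dx$. By \eqref{osc} and \eqref{kato}, each $u_n$ is continuous and the sequence is locally equicontinuous off $\Sigma'$. So it converges locally uniformly there. The measures $\Delta u_n$ have bounded mass, so testing with $\varphi(u_n-u)$, $\varphi\in C_c^\infty(U\setminus\Sigma')$, gives strong $H^1_{\rm loc}$ convergence off $\Sigma'$. Thus $u$ has tension field $\tau$ off $\Sigma'$. By lower semicontinuity $\tau$ satisfies $(K_p)$, so it has no atoms, and logarithmic cut-off functions extend the equation across $\Sigma'$. By \eqref{osc}, $u$ is continuous. This proves (a).

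By (a) and \eqref{kato}, every weak limit of blow-ups with $r_n\to0$ is a harmonic sphere, possibly constant. For pairwise separated bubbles, the sets $x_n^i+r_n^iK_i$ are eventually disjoint if each compact set $K_i\subset\R^2$ avoids a certain finite set. Hence $c(N)m\le\sum_iD(\omega_i)\le\sup_n\int|\nabla u_n|^2$. The process of adding one separated bubble at a time therefore stops, which proves (b).

Let $x\in\Sigma'$, and let $B$ be a small closed disc about $x$. Choose $r_n$ and $x_n\in B$ with
$$\int_{B_{r_n}(x_n)}|\nabla u_n|^2=\max_{y\in B}\int_{B_{r_n}(y)}|\nabla u_n|^2=\frac{\epsilon_0^2}2 .$$
Then $r_n\to0$ and $x_n\to x$. The blow-ups converge strongly, by the first paragraph, and give a bubble. By completeness $x\in\Sigma$, and (c) follows. \qed

We now describe how to descend one level in the tree. Suppose that the height is at most $k$, with $k\ge1$, and fix $x\in\Sigma$. Let $J=\{i:x^i=x\}$, let $y_n$ be the center of one bubble in $J$, and put
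$$\rho_n=\max_{i,j\in J}d_n^{ij},\qquad v_n=u_n(y_n+\rho_n\cdot).$$
On each $B_R$, $R\ge2$, the sequence $v_n$ has a complete system formed by the $i\in J$ with $r_n^i=o(\rho_n)$, and its centers lie in $\overline{B_1}$. {\it Its height is at most $k-1$.} Indeed, $\max_{j\in J}d_n^{ij}\ge\rho_n/2$ for each $i\in J$ by the triangle inequality, and this order of magnitude is no longer counted after rescaling. At most one $i\in J$ has $r_n^i$ comparable to $\rho_n$. If there is one, the weak limit $v$ of $v_n$ is $\omega_i$ up to a translation and a dilation. Otherwise $v$ is constant, by completeness.

From now on, discs, annuli, $\chi_s$ and the Pohozaev defect $\cP_n$ of $u_n$ are centered at $y_n$. We have
\begin{equation}\label{dyadic}
\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{R\rho_n\le s\le1/R}\int_{\cA_s}|\nabla u_n|^2=0 .
\end{equation}
Indeed, if $\rho_n\ll s_n\ll1$, then $u_n(y_n+s_n\cdot)$ has a constant weak limit by completeness, and converges strongly away from $0$ by Lemma \ref{compact}(c).

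The following estimate is the main step.

\begin{lemma}\label{key}
Let $\{u_n\}$ be $1$-admissible, with a complete system of height at most $k$. Let $K\subset U$ be compact and let $V\subset U$ be an open neighborhood of $\Sigma$. Then there is $C$, independent of $n$ and $\phi$, such that along a subsequence
$$\Big|\int\Phi(u_n)\db\phi\Big|\le C\mu_n(U)^{3^{-k}}\|\phi\|_{C^1}$$
for all $\phi\in C^1(U)$ that are supported in $K$ and holomorphic in $V$.
\end{lemma}

\pf Let $\|\phi\|_{C^1}\le1$ and $M_n=\mu_n(U)$. As the energy is bounded, we need only consider those $n$ for which $M_n$ is smaller than a fixed constant of our choice. For $k=0$, use \eqref{hopf0} and a partition of unity. Let $k\ge1$ and assume the lemma for $k-1$.

Put $\epsilon_2=\min\{\epsilon_0,\epsilon_1/2\}$. By \eqref{kato} and \eqref{dyadic}, we can fix $R_0\ge2$ and $\delta=1/R_0$ such that the discs $B_{16\delta}(x)$, $x\in\Sigma$, are disjoint and lie in $V$, and such that at each $x\in\Sigma$, for large $n$,
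$$\kappa_\delta(\mu_n)\le\epsilon_2,\qquad\int_{B_{8s}\setminus B_{s/8}}|\nabla u_n|^2\le\epsilon_2^2\quad(R_0\rho_n\le s\le\delta).$$
Subtract from $\phi$ the functions $\chi_\delta\phi$ belonging to the points of $\Sigma$. The remainder is supported in a fixed compact subset of $U\setminus\Sigma$, and contributes at most $CM_n$ by \eqref{hopf0}. It remains to estimate $\cJ(\delta)$ at one point of $\Sigma$, where
$$\cJ(s)=\int\Phi(u_n)\db(\chi_s\phi).$$

For $s\le t\le2s$, the function $\chi_t-\chi_s$ is supported in $\overline{B_{4s}}\setminus B_s$. Cover this set by a bounded number of discs of radius $s/4$ and apply \eqref{hopf0} with a partition of unity. We get
$$s|\cJ(t)-\cJ(s)|+|\cP_n(t)-\cP_n(s)|\le C\mu_n(B_{8s}\setminus B_{s/2}).$$
Summation over dyadic scales gives
\begin{equation}\label{increment}
s|\cJ(t)-\cJ(s)|+|\cP_n(t)-\cP_n(s)|\le C\mu_n(B_{8t})\qquad(R_0\rho_n\le s\le t\le\delta).
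\end{equation}
Apply the induction hypothesis to $v_n$ on $\{|z|<4R_0\}$, with the test functions $\chi(|z|/R_0)\phi(y_n+\rho_nz)$ and $\chi(|z|/R_0)z$. After scaling back, it gives
$$\rho_n|\cJ(R_0\rho_n)|+|\cP_n(R_0\rho_n)|\le C\mu_n(B_{4R_0\rho_n})^{3^{1-k}}.$$
Put $q=M_n^{3^{1-k}}\ge M_n$. By \eqref{increment}, we obtain $|\cJ(\delta)|\le Cq/\rho_n$ and
\begin{equation}\label{pohbound}
|\cP_n(s)|\le C\mu_n(B_{4R_0\rho_n})^{3^{1-k}}+C\mu_n(B_{8s})\qquad(R_0\rho_n\le s\le\delta).
\end{equation}
The derivation of \eqref{pohbound} did not use the smallness of $M_n$.

If $R_0\rho_n\ge q^{2/3}$, then $|\cJ(\delta)|\le Cq^{1/3}$, as required. Otherwise we use Lemma \ref{neck} with $r=q^{2/3}$. Since $|\cP_n|\le Cq$, its hypothesis holds with $\eta^2=2\epsilon_2^2+Cq|\log q|\le\epsilon_1^2$ when $M_n$ is small. At $s=q^{1/3}$ we have $\beta(s)\le Cq^{2/3}$, by \eqref{pot2}. As $\phi$ is holomorphic in $V$, \eqref{neckest} and \eqref{increment} give
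$$|\cJ(\delta)|\le|\cJ(s)|+\frac{CM_n}s\le\frac Cs\Big(\int_{\cA_s}|\nabla u_n|^2+M_n\Big)\le Cq^{1/3}.$$
Since $q^{1/3}=M_n^{3^{-k}}$, the induction is complete. \qed

\begin{theorem}\label{interior}
Let $\{u_n\}$ be $p$-admissible, with a complete system of height at most $k$. If $p\ge3^{k-1}$, then along a subsequence
$$|\nabla u_n|^2dx\rightharpoonup|\nabla u|^2dx+\sum_iD(\omega_i)\delta_{x^i}\quad\text{in }U.$$
If $p\ge2\cdot3^{k-1}$, then also $W_n\to0$ locally uniformly in $U$, where $W_n$ is defined as in \eqref{OC}.
\end{theorem}

\pf For $k=0$ this is Lemma \ref{compact}. Let $k\ge1$, assume the theorem for $k-1$, and fix $x\in\Sigma$. Put $T_n=|\log\rho_n|$. By \eqref{pohbound} and \eqref{kato},
\begin{equation}\label{pohlog}
|\cP_n(s)|\le o\big(T_n^{-p3^{1-k}}\big)+C\mu_n(B_{8s})\qquad(R_0\rho_n\le s\le1/R_0).
\end{equation}
If $p\ge3^{k-1}$ and $R\ge R_0$, it follows that
$$\int_{R\rho_n}^{1/R}|\cP_n(s)|\frac{ds}s\le o(1)+C\kappa_{1/R}(\mu_n).$$
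By \eqref{kato} and \eqref{dyadic}, Lemma \ref{neck} applies with $r=R\rho_n$, $\delta=1/R$ and numbers $\eta=\eta(n,R)$ such that $\lim_R\limsup_n\eta=0$. Therefore
$$\lim_{R\to\infty}\limsup_{n\to\infty}\int_{B_{1/R}\setminus B_{R\rho_n}}|\nabla u_n|^2=0 .$$
By the induction hypothesis for $v_n$, the Dirichlet integral on $B_{R\rho_n}$ tends to $\sum_{i\in J}D(\omega_i)$ as $n\to\infty$ and then $R\to\infty$. This proves the first assertion.

Let $p\ge2\cdot3^{k-1}$ and take $s=\sqrt{\rho_n}$. By \eqref{pohlog} and \eqref{kato}, $|\cP_n(s)|=o(T_n^{-2})$. Splitting $\mu_n$ into its parts inside and outside $B_{\sqrt s}$ and using \eqref{pot2}, we find
$$\int_{\cA_s}(I\mu_n)^2\le C\mu_n(B_{\sqrt s})+Cs=o(T_n^{-2}).$$
Hence $\beta(s)=o(T_n^{-2})$ for fixed $R$, and \eqref{neckest} yields
\begin{equation}\label{noneck}
\lim_{R\to\infty}\limsup_{n\to\infty}\osc_{B_{1/R}\setminus B_{R\rho_n}}u_n=0 .
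\end{equation}
In particular $v(\infty)=u(x)$. On $|z|\le R$, the sum of $u$ and of those terms in \eqref{OC} that are not bubbles of $v_n$, evaluated at $y_n+\rho_nz$, converges uniformly to $u(x)+v(z)-v(\infty)=v(z)$. So the induction hypothesis gives $W_n\to0$ uniformly on $B_{R\rho_n}$. On $B_{1/R}\setminus B_{R\rho_n}$, both $u_n-u$ and all the bubble terms are uniformly small when $R$ and then $n$ are large, by \eqref{noneck}. Away from $\Sigma$ we use Lemma \ref{compact}(c). \qed

\section{Proof of Theorem \ref{main}}

We take a subsequence along which the weak limits in (i) exist. The proof of Lemma \ref{compact}(b) gives (ii). Near interior points, Lemma \ref{compact} and Theorem \ref{interior} apply directly.

\medskip\noindent{\it Step 1. Reflection.} Let $x_0\in\partial\Omega$. After a rotation, there is a conformal map $\varphi$, smooth up to the boundary, from a small upper half disc onto a neighborhood of $x_0$ in $\Omega$, with $\varphi(0)=x_0$ and $\varphi'(0)=1$. We take it so small that no point $x^i\ne x_0$ lies in the closure of its image. This change of variables preserves $(K_p)$, the Dirichlet integral, the bubbles at $x_0$ and the orders of magnitude of the $d_n^{ij}$. It changes each bubble term in \eqref{OC} by $o(1)$ in $L^\infty$, and it replaces $w_n$ by $w_n|\varphi'|$. We use these coordinates without changing notation.

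If $w_n<\infty$, then by \eqref{weak} the even extension $\hat u_n$ has tension field
\begin{equation}\label{reflect}
\hat\tau_n=\tau_n+\tau_n^*+2w_n|\varphi'|\,\mathbb P(u_n)(u_n-g_n)\,\mathcal H^1|_{\{x_2=0\}},
\end{equation}
where $\tau_n^*$ is the mirror image of $\tau_n$. If $w_n$ is bounded, the last term has bounded density on the axis, so $\{\hat u_n\}$ is $p$-admissible.

In that case the bubbles of $u_n$ at $x_0$ and their mirror images form a complete system for $\hat u_n$. They are separated because $r_n^i=o(d_n^{i0})$. A further bubble $(x_n,r_n,\omega)$ with $|\im x_n|/r_n\to\infty$ would contradict completeness for $u_n$. If $|\im x_n|/r_n$ is bounded, then $\omega$ is even with respect to a horizontal line, and is constant by Lemma \ref{liouville} with $w=0$. Finally, $r_n^i+r_n^j+|x_n^i-\bar x_n^j|$ is comparable to $\max\{d_n^{ij},d_n^{i0}\}$. So this system has height at most $k$.

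\medskip\noindent{\it Step 2. The case $w<\infty$.} The traces of $u_n$ converge in $L^2(\partial\Omega)$, so $\mathbb P(u_n)(u_n-g_n)\rightharpoonup\mathbb P(u)(u-g)$. Lemma \ref{compact}(a), applied to $\hat u_n$, gives (i). Now apply Theorem \ref{interior} to $\hat u_n$. Half of the energy lies in the upper half disc. The terms of \eqref{OC} that belong to mirror bubbles tend to $0$ uniformly there, since $r_n^i=o(d_n^{i0})$. A finite covering of $\overline\Omega$ gives (iii) and (iv).

\medskip\noindent{\it Step 3. Local analysis for $w=\infty$.} Now $g_n\to g$ in $C^0\cap H^{1/2}$, and $u=g$ on $\partial\Omega$ by \eqref{bound}. Put
$$\ell_n(x)=\dist(x,\partial\Omega)+1/w_n .$$
Let $z_n\in\Omega$ be any sequence. Along a subsequence, $z_n\to z_\infty$ and the ratios $|x_n^i-z_n|/\ell_n(z_n)$ converge in $[0,\infty]$. Let $J$ be the set of $i$ for which the limit is $0$.

\smallskip\noindent{\it Claim.} For all small $\lambda>0$, the closed discs $V_n$ with center $z_n$ and radius $\lambda\ell_n(z_n)$ satisfy, along a subsequence:
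\begin{itemize}
\item[(a)] if $J=\emptyset$, then $u_n(z_n)-u(z_n)\to0$;
\item[(b)] if $p\ge3^{k-1}$, then $\int_{V_n\cap\Omega}|\nabla(u_n-u)|^2\to\sum_{i\in J}D(\omega_i)$;
\item[(c)] if $p\ge2\cdot3^{k-1}$, then $W_n(z_n)\to0$;
\item[(d)] $w_n\int_{V_n\cap\partial\Omega}|u_n-g_n|^2\to0$.
\end{itemize}

For $z_\infty\in\Omega$ this follows from Section 4. Let $z_\infty\in\partial\Omega$, and use the coordinates of Step 1. Put $s_n=\ell_n(z_n)\to0$, $y_0=g(z_\infty)$ and $v_n=u_n(\re z_n+s_n\cdot)$. The anchoring strength of $v_n$ is $w_ns_n|\varphi'|$. We may assume $w_ns_n\to w_*\in[1,\infty]$. The rescaled boundary data converge to $y_0$ locally uniformly, and the rescaled points $z_n$ converge to $z_*=(0,1-1/w_*)$. Let $v$ be the weak limit of $v_n$ on $\R^2_+$. It is harmonic and has finite energy.

If $w_*=\infty$, then \eqref{bound} shows that $v$ has trace $y_0$. If $w_*<\infty$, then \eqref{reflect} shows that $\hat v_n$ is $p$-admissible on every disc. As in Step 2, $v$ satisfies the anchoring condition with strength $w_*$ and datum $y_0$, and $w_*\int_{\partial\R^2_+}|v-y_0|^2\le\Lambda$ by Fatou's lemma. In both cases Lemma \ref{liouville} gives $v\equiv y_0$.

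Choose a small disc about $z_*$ that contains no other limit of rescaled bubble centers. If $\im z_*>0$, take it inside $\R^2_+$ and consider $v_n$ on it. If $z_*=0$, consider $\hat v_n$. This sequence is $p$-admissible. As in Step 1, it has a complete system of height at most $k$, consisting of the bubbles in $J$ and, if $z_*=0$, their mirror images.

If $J=\emptyset$, Lemma \ref{compact}(c) gives $u_n(z_n)\to y_0$. This conclusion applies in particular to the constant sequence $u$, with strength $\infty$, which has no bubbles. Hence $u$ is continuous on $\overline\Omega$, and (i) and (a) follow.

Since $v$ is constant and $\int_{V_n\cap\Omega}|\nabla u|^2\to0$, Theorem \ref{interior} gives (b). It also gives (c), once we note that the mirror bubbles and the bubbles with $i\notin J$ contribute $o(1)$ at $z_n$. For the latter, $|z_n-x_n^i|=O(r_n^i)$ would imply $|z_n-x_n^i|=o(\ell_n(x_n^i))$, and hence $i\in J$ because $\ell_n$ is $1$-Lipschitz. Finally, if $w_*=\infty$, then $V_n\cap\partial\Omega$ is eventually empty. If $w_*<\infty$, then (d) follows from the $L^2_{\rm loc}$ convergence of the traces of $v_n$ to $y_0$. The claim is proved.

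Since $z_n$ was arbitrary, (c) implies (iv).

\medskip\noindent{\it Step 4. The energy for $w=\infty$.} Along a subsequence, the relation $|x_n^i-x_n^j|=o(\ell_n(x_n^i))$ divides the bubbles into equivalence classes. Apply the claim with $z_n=x_n^i$ for one $i$ in each class. Take $\lambda$ so small that the resulting discs are disjoint, and let $Z_n$ be their union. Every sequence $z_n\in\Omega\setminus Z_n$ has $J=\emptyset$, so (a) gives
\begin{equation}\label{outside}
\sup_{\Omega\setminus Z_n}|u_n-u|\to0 .
\end{equation}
Let $U_n$ be the sum of $u$ and the harmonic extension of $g_n-g$. Then $U_n\to u$ in $H^1\cap L^\infty$, and $U_n=g_n$ on $\partial\Omega$. For small $\epsilon>0$, let $\pi_\epsilon$ be the nearest point projection of $\R^L$ onto $\{|y|\le\epsilon\}$, and put $\phi_n=\pi_\epsilon(u_n-U_n)$. We approximate $\phi_n$ in $H^1$ by smooth functions bounded by $\epsilon$, compactly supported if $w_n=\infty$. Then \eqref{weak} gives
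$$\int_\Omega\langle\nabla(u_n-U_n),\nabla\phi_n\rangle+w_n\int_{\partial\Omega}\langle\mathbb P(u_n)(u_n-g_n),\phi_n\rangle\le C\epsilon-\int_\Omega\langle\nabla U_n,\nabla\phi_n\rangle .$$
The last integral tends to $0$, because $\phi_n\rightharpoonup0$ in $H^1$. Both integrands on the left are nonnegative, since $\pi_\epsilon$ is monotone and $\pi_\epsilon(y)$ is a positive multiple of $y$. By \eqref{outside}, $\phi_n=u_n-U_n$ outside $Z_n$ for large $n$. Also $|\mathbb P(y)(y-y')|^2\ge\frac12|y-y'|^2$ for nearby points $y,y'\in N$. Letting $n\to\infty$ and then $\epsilon\to0$, we obtain
$$\int_{\Omega\setminus Z_n}|\nabla(u_n-u)|^2+w_n\int_{\partial\Omega\setminus Z_n}|u_n-g_n|^2\to0 .$$
With (d), this proves (v). If $p\ge3^{k-1}$, then (b) gives $\int_\Omega|\nabla(u_n-u)|^2\to\sum_iD(\omega_i)$, which is \eqref{EI}. \qed

\section{Two lemmas on target metrics}

The first lemma absorbs a gluing error into the metric of the target. The only tension left is that forced by a prescribed Hopf differential.

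\begin{lemma}\label{correct}
Let $(M,h)$ be a closed manifold, $G\subset\C$ a smooth bounded domain and $K\subset G$ compact. Let $F_n\to F$ in $C^\infty(\overline G,M)$, where $F$ is a conformal harmonic embedding with trivial normal bundle, and let $Q_n\to0$ in $C^\infty(\overline G,\C)$. Assume that on $G\setminus K$ the map $F_n$ is harmonic and $\Phi(F_n)=Q_n$. Then, for every neighborhood $O$ of $F(K)$ and all large $n$, there are metrics $h_n\to h$ in $C^\infty(M)$, with $h_n-h$ supported in $O$, such that the tension field of $F_n:G\to(M,h_n)$ satisfies $|\tau_n|\le C|\db Q_n|$ pointwise.
\end{lemma}

\pf Choose smoothly convergent tubular coordinates $\Psi_n:G\times\{|t|<3a\}\to M$ with $\Psi_n(\cdot,0)=F_n$. We take $a$ so small that $\Psi_n(K\times\{|t|\le2a\})\subset O$ for large $n$. In the coordinates $(\xi,t)$, put
$$h_n'=h+2\chi(|t|/a)\re\big((Q_n-\Phi(F_n))\,d\xi^2\big).$$
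Since $F$ is conformal, $h_n'\to h$ smoothly. With respect to $h_n'$, the Hopf differential of $F_n$ is $Q_n$. Let $\nu_n$ be the normal component of the tension field of $F_n$ for $h_n'$. It vanishes off $K$, and it tends to $0$ smoothly because $F$ is harmonic. Put
$$f_n(\xi,t)=\chi(|t|/a)\sum_\alpha t_\alpha\frac{h_n'(\nu_n,\partial_{t_\alpha})}{|\nabla F_n|_{h_n'}^2}(\xi,0),\qquad h_n=e^{2f_n}h_n' .$$
Both modifications are supported in $\Psi_n(K\times\{|t|\le2a\})$, and $h_n\to h$ smoothly.

Along $t=0$ we have $f_n=0$ and $|\nabla F_n|^2\operatorname{grad}f_n=\nu_n$. So the conformal change preserves the Hopf differential. By the formula for the Levi-Civita connection of a conformal metric, it subtracts $\nu_n$ from the tension field. Thus $\tau_n$ is tangent to $F_n(G)$. The identity $\db Q_n=\frac12h_n(\tau_n,\partial F_n)$ now gives the estimate, since the $F_n$ converge to an immersion. \qed

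The second lemma places a sequence of metrics inside one target. We write $\mathbb S^1=\R/2\pi\mathbb Z$.

\begin{lemma}\label{slices}
Let $h_l$, $l\ge1$, be metrics on $M$ with $\|h_l-h\|_{C^l}\le2^{-l^2}$. There is a smooth metric on $M\times\mathbb S^1$ for which the slices $M\times\{2^{-l}\}$ and $M\times\{0\}$ are totally geodesic and carry the metrics $h_l$ and $h$.
\end{lemma}

\pf Take $\varphi\in C_c^\infty((\frac34,\frac32),[0,1])$ equal to $1$ near $1$, and use $dt^2+h+\sum_l\varphi(2^lt)(h_l-h)$. The terms of the series have disjoint supports. For $l\ge j$, the $C^j$ norm of the $l$-th term is at most $C_j2^{lj-l^2}$. So the metric is smooth, and its $t$-derivative vanishes on the slices in question. \qed

\section{Proof of Theorem \ref{sharp}}

Give $\mathbb S^4=\C^2\cup\{\infty\}$ a smooth metric $a(|y|)^2|dy|^2$ that is Euclidean on $\{|y|\le\frac12\}$ and invariant under the inversion $\iota(y)=y/|y|^2$. For a unit vector $e\in\R^2\subset\C^2$, the sphere $\C e\cup\{\infty\}$ is the fixed set of an isometry. Hence $\xi\mapsto\xi e$ is a conformal harmonic embedding. Let $(M,h)$ be the product $\mathbb S^4\times\mathbb S^1$.

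Fix $k\ge1$, and put $\epsilon=1/n$ and $c=\epsilon^2/4$, with $n$ large. We mostly omit the index $n$. We use two coordinates, $\zeta$ and $z=\frac{1+\zeta}{1-\zeta}$, on the Riemann sphere, and the quadratic differential
$$Q=\frac{c\,d\zeta^2}{\zeta(1-\zeta)^2}=\frac{c\,dz^2}{z^2-1}.$$
Its real part is invariant under the reflection $\zeta\mapsto1/\bar\zeta$, that is, $z\mapsto-\bar z$. We shall build a map $F=(V,\epsilon\psi)$ from the $z$-plane to $M$ whose Hopf differential is $Q$, except near the poles $z=\pm1$ of $Q$.

\medskip\noindent{\it Step 1. The circle component.} Fix a smooth real function $\psi$ on the $z$-plane, independent of $n$ and invariant under the reflection, such that
$$\psi=\re\int_0^\zeta\frac{\sqrt{2-t}}{1-t}\,dt\quad(|\zeta|\le\tfrac14),\qquad\psi=\log\big|z+\sqrt{z^2-1}\big|\quad(|z|\ge4).$$
Here $\sqrt{z^2-1}\sim z$ at infinity. Then
\begin{equation}\label{circle}
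\Phi(\epsilon\psi)=Q-\frac{c\,d\zeta^2}\zeta\quad(|\zeta|\le\tfrac14),\qquad\Phi(\epsilon\psi)=Q\quad(|z|\ge4),
\end{equation}
where we now regard $\Phi$ as a quadratic differential.

\medskip\noindent{\it Step 2. The chain of spheres.} Let $\alpha=\pi/(4k)$ and $e_j=(\cos j\alpha,\sin j\alpha)$ for $|j|<k$. The spheres $\C e_j\cup\{\infty\}$ meet only at $0$ and $\infty$. Write $e_j=\cos\alpha\,e_{j+1}+\sin\alpha\,e_j'$, where $e_j'\in\R^2$ is a unit vector orthogonal to $e_{j+1}$. Starting from $\rho_0=1$, define
$$c_j=c\rho_j,\qquad b_j=\frac{2c_j}{\sin\alpha},\qquad r_j=\frac{b_j^2}{4\cos\alpha},\qquad\rho_{j+1}=r_j\rho_j .$$
Then $c_{j+1}=c_j^3/(\sin^2\alpha\cos\alpha)$, so
\begin{equation}\label{cube}
c_{k-1}=C_k\,\epsilon^{2\cdot3^{k-1}},\qquad b_j|\log r_j|\to0 .
\end{equation}
For $0\le j\le k-2$, consider the Euclidean harmonic map
\begin{align*}
H_j(\xi)&=\xi e_j+b_j\log|\xi|\,e_j'+\frac{r_j}{\bar\xi}e_{j+1}\\
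&=\Big(\xi\cos\alpha+\frac{r_j}{\bar\xi}\Big)e_{j+1}+\big(\xi\sin\alpha+b_j\log|\xi|\big)e_j' .
\end{align*}
A complex valued function $f$ has Hopf differential $\partial f\,\partial\bar f\,d\xi^2$. Hence, with $\xi=\zeta/\rho_j$,
\begin{equation}\label{catenoid}
\Phi(H_j)=\Big(\frac{b_j\sin\alpha}{2\xi}+\frac{b_j^2/4-r_j\cos\alpha}{\xi^2}\Big)d\xi^2=\frac{c_j\,d\xi^2}\xi=\frac{c\,d\zeta^2}\zeta .
\end{equation}

On $\rho_{j+1}\le|\zeta|\le\rho_j$, put $\chi_+=\chi(4|\xi|)$, $\chi_-=\chi(4r_j/|\xi|)$ and
$$V(\zeta)=\iota^j\Big(\chi_-\,\xi e_j+\chi_+\chi_-\,b_j\log|\xi|\,e_j'+\chi_+\frac{r_j}{\bar\xi}e_{j+1}\Big).$$
On $|\zeta|\le\rho_{k-1}$, put $V(\zeta)=\iota^{k-1}(\zeta e_{k-1}/\rho_{k-1})$. These formulas fit together smoothly, since near $|\zeta|=\rho_j$ both adjacent ones equal $\iota^j(\zeta e_j/\rho_j)$. For $|\zeta|\ge1$, put $V(\zeta)=\iota\sigma V(1/\bar\zeta)$, where $\sigma(y_1,y_2)=(y_1,-y_2)$. Then $V=\zeta e_0$ on $\frac12\le|\zeta|\le2$, so $V$ is smooth on the whole sphere. Note that $\sigma e_j=e_{-j}$.

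\medskip\noindent{\it Step 3. Correction of the metric.} For $1\le j\le k-1$, let
$$K_j=\{\tfrac14\le|\zeta|/\rho_j\le4\},\qquad G_j=\{\tfrac18<|\zeta|/\rho_j<8\},$$
and let $K_{-j}$, $G_{-j}$ be their mirror images. Let
$$K_0=\{\tfrac14\le|\zeta|\le4,\ |z|\le4\},\qquad G_0=\{\tfrac18<|\zeta|<8,\ |z|<8\}.$$
Define $\widetilde Q=Q-c\,\chi(4|\zeta|/\rho_{k-1})\,d\zeta^2/\zeta$ for $|\zeta|\le1$, and extend it so that its real part is invariant under the reflection. It is smooth on the $z$-plane.

On $4r_j\le|\xi|\le\frac14$, the map $H_j$ takes values in the Euclidean region $\{|y|<\frac12\}$, by \eqref{cube}. So \eqref{circle} and \eqref{catenoid} show that, outside $\bigcup_jK_j$, the map $F=(V,\epsilon\psi)$ is harmonic into $(M,h)$ and $\Phi(F)=\widetilde Q$. On $G_j$, $j\ge0$, in the coordinate $\xi=\zeta/\rho_j$, we have
$$F\to F^j:=(\iota^j(\xi e_j),0),\qquad\widetilde Q\to0\qquad\text{in }C^\infty,$$
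again by \eqref{cube}. The same holds on $G_{-j}$ by symmetry, with a limit $F^{-j}$ in the sphere through $e_{-j}$.

The compact sets $F^j(K_j)$, $|j|<k$, are disjoint. If $\zeta_n\notin G_j$, each accumulation point of $V(\zeta_n)$ is $0$ or $\infty$, or lies on another sphere of the chain, or lies on the $j$-th sphere outside the limiting image of $G_j$. So the sets $F^j(K_j)$ have fixed disjoint neighborhoods $O_j$ with $F^{-1}(O_j)\subset G_j$ for large $n$. We choose them with closures avoiding $y_0=(e_0,0)$.

Apply Lemma \ref{correct} on each $G_j$. We obtain metrics $h_{k,n}\to h$ in $C^\infty(M)$ for which $F$ is harmonic wherever $\widetilde Q$ is holomorphic. Thus the tension field is supported in $\{\frac14\le|\zeta|/\rho_{k-1}\le\frac12\}$ and its mirror image. In the coordinate $\zeta/\rho_{k-1}$, and likewise on the mirror image, it is bounded by $Cc_{k-1}$.

\medskip\noindent{\it Step 4. The long neck.} After a translation and a dilation, we may assume $\overline{B_1}\subset\Omega$. Let
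$$T=2\pi n^2\ \text{ in case (a)},\qquad T=2\pi n\ \text{ in case (b)},\qquad\lambda=2e^{-T},$$
and consider $F$ as a function of $x=\lambda z$. On $\frac12\le|x|\le1$ we have $V=e_0+O(\lambda)$ and $\epsilon\psi=\epsilon T+\epsilon\log|x|+O(\lambda^2)$. Since $\epsilon T\in2\pi\mathbb Z$, the map $F$ tends to $y_0$ in $C^2$ on this annulus. Let $u_n=F$ on $B_{1/2}$ and $u_n=y_0$ outside $B_1$, and interpolate with a fixed cut-off function in a chart about $y_0$.

The $L^1$ norm of the tension field is conformally invariant, and $|\log\rho_{k-1}|\le C\log n$. So by \eqref{cube}, the tension field of $u_n:\Omega\to(M,h_{k,n})$ satisfies
\begin{equation}\label{tension}
|\tau_n|\le C\ \text{ outside }B_{1/2},\qquad\int_{B_{1/2}}|\tau_n|\le Cn^{-2\cdot3^{k-1}},\qquad\|\tau_n\|_{L^\infty}\le e^{C_1T}.
\end{equation}
Therefore
$$\int_\Omega|\tau_n|\log^p(2+|\tau_n|)\le C+Cn^{-2\cdot3^{k-1}}T^p .$$
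This is bounded for $p=3^{k-1}$ in case (a), and for $p=2\cdot3^{k-1}$ in case (b).

The weak limit of $u_n$ is $y_0$. The maps $F^j$ give $2k-1$ separated bubbles: one with center $0$ and scale $\lambda$, and the others with centers $\pm\lambda$ and scales $\lambda\rho_j$, $1\le j\le k-1$. Since
$$\int_{Rr_j\le|\xi|\le1/R}|\nabla H_j|^2\le CR^{-2}+Cb_j^2|\log r_j|,$$
these bubbles account for all of the limiting energy of the $\mathbb S^4$ component. The gradient of the circle component is at most $C\epsilon/(|x|+\lambda)$, so that component is constant in every blow-up limit. Hence the system is complete. Its height is $k$, the orders of magnitude being $\lambda\rho_0,\dots,\lambda\rho_{k-1}$.

The circle component has Dirichlet integral $2\pi\epsilon^2T+o(1)$. Since $h_{k,n}\to h$,
$$\int_\Omega|\nabla u_n|^2=\sum_iD(\omega_i)+2\pi\epsilon^2T+o(1).$$
So the energy is bounded, and in case (a) the identity \eqref{EI} fails by $4\pi^2$. In both cases, on the circle $|x|=e^{-\pi n}\gg\lambda$ we have $u_n\to(e_0,\pi)\ne y_0$, while all bubble terms tend to $0$. So \eqref{OC} fails in both cases.

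\medskip\noindent{\it Step 5. A fixed target.} Let $k_1,k_2,\dots$ be a sequence in which every positive integer occurs infinitely often. Choose increasing $n_l$ with $\|h_{k_l,n_l}-h\|_{C^l}\le2^{-l^2}$. Let $N=M\times\mathbb S^1$ be the manifold given by Lemma \ref{slices}, embedded isometrically in some $\R^L$. For given $k$, take the indices $l$ with $k_l=k$, and regard $u_{n_l}$ as a map into the slice $M\times\{2^{-l}\}$. The slice is totally geodesic, so the energy and the tension field are unchanged. The weak limit and the bubbles lie in $M\times\{0\}$, and the conclusions of Step 4 persist. This proves Theorem \ref{sharp}. \qed

\noindent{\bf Proof of Corollary \ref{orlicz}.} If \eqref{superlog} holds, then $\tau_n$ is bounded in every $L\log^qL$. So $(K_p)$ holds for every $p$, and Theorem \ref{main} applies whatever the height is.

Otherwise there are $p\ge1$ and $t_l\to\infty$ with $\Theta(t_l)\le C\log^pt_l$. Choose $k$ with $3^{k-1}\ge p$ and use the maps of case (a). Let $n_l$ be the largest $n$ with $e^{2\pi C_1n^2}\le t_l$. Then $\log t_l\le Cn_l^2$, and \eqref{tension} gives
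$$\int_\Omega|\tau_{n_l}|\Theta(|\tau_{n_l}|)\le C+Cn_l^{2p-2\cdot3^{k-1}}\le C .$$
Lemma \ref{slices}, applied to a subsequence of the metrics $h_{k,n_l}$, gives a fixed target. By Step 4, both \eqref{EI} and \eqref{OC} fail. \qed

\end{document}
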